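# A Rademacher formula in genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an exact formula for the Fourier coefficients of every Siegel modular form for $\mathrm{Sp}_4(\mathbb Z)$ of weight at most $-2$ whose poles lie on the translates of the diagonal. The only input is a finite principal part. The formula consists of an absolutely convergent sum over the poles and a series of matrix Kloosterman sums, and it is $\mathrm{SL}_2(\mathbb Z)$-invariant term by term. For the reciprocal of Igusa's cusp form, this turns the sum over poles for the $\mathcal N=4$ dyon degeneracies into an exact and manifestly S-duality invariant identity.

## 1. Introduction and statement of results

Rademacher's series for the partition function [20], and its extension to weakly holomorphic modular forms of negative weight [21], recovers all Fourier coefficients from a finite principal part. In genus two, the Koecher principle forbids growth at the cusps unless there are poles in the interior. The natural objects are then the Siegel modular forms that are holomorphic on the moduli space of smooth curves, that is, away from the products of elliptic curves.

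The best known example is $1/\Phi_{10}$, where $\Phi_{10}$ is Igusa's cusp form. According to Dijkgraaf, Verlinde, and Verlinde [12], its Fourier coefficients $c(T)$ count quarter-BPS dyons in $\mathcal N=4$ string theory. S-duality acts by $T\mapsto ATA^t$ with $A\in\mathrm{SL}_2(\mathbb Z)$. A saddle point on one polar surface gives the black hole entropy [5, 11], and the other polar surfaces give exponentially smaller terms [3, 19]. This suggests an exact, duality invariant sum over poles. The difficulty is that the residues grow exponentially at a dense set of cusps. Murthy and Pioline [19] derived their "Farey tale" without regulating the sum over poles, and posed the problem of making it precise.

The exact formulas found since then break the symmetry. Ferrari and Reys [13] (see also [9]) applied the Circle Method of Bringmann and Manschot [4] to the mock Jacobi forms of [10]. This treats one Fourier–Jacobi coefficient at a time, and the number of polar terms grows with the index. The closest work to ours is that of Cardoso, Nampuri, and Rosselló [7], who obtained such an expansion as a regularized sum over the poles of $1/\Phi_{10}$, using contours that single out one variable. In [6] the integrand is brought into a covariant form, but the contours remain frame dependent and exponentially suppressed terms are dropped.

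In this paper we give an exact formula that keeps the symmetry, and we prove it for all forms of weight at most $-2$. To our knowledge, no such formula was known even for $1/\Phi_{10}$.

We write points of the Siegel half-space $\mathbb H_2$ as $W=\left(\begin{smallmatrix}\tau&z\\ z&\sigma\end{smallmatrix}\right)$ or $Z=X+iY$, and we put $e(x):=e^{2\pi ix}$. Let $G:=\mathrm{Sp}_4(\mathbb Z)$ and let $\Lambda$ be its subgroup of translations. For $g=\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)\in G$, let $a_i,b_i,c_i,d_i$ be the columns of the four blocks, and set
$$j(g,W):=\det(CW+D),\qquad \nu(g):=\det(c_1,d_1).$$
The translates $\mathcal H=g\mathcal D$ of the diagonal $\mathcal D:=\{z=0\}$ are called *poles*. Their complement is denoted by $\mathcal U$.

Throughout, $F$ is a meromorphic modular form for $G$ of integral weight $k\le-2$ that is holomorphic on $\mathcal U$, and $\kappa:=3-k$. For $z\notin\mathbb Z$ and $\operatorname{Im}\tau,\operatorname{Im}\sigma>|\operatorname{Im}z|+1$, we have
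$$F(W)=\sum_{m,n\gg-\infty}\phi_{m,n}(z)\,e(m\tau+n\sigma),\tag{1.1}$$
where the $\phi_{m,n}$ are rational functions of $\zeta:=e(z)$. The *principal part* of $F$ consists of the finitely many $\phi_{m,n}$ with $m,n<0$. For $1/\Phi_{10}$ it is the single function $\phi_{-1,-1}=\zeta/(1-\zeta)^2$.

Let $\mathcal W:=\{Y:0<Y_{12}<\min(Y_{11},Y_{22})\}$. Let $\chi$ be $1$ on $\mathcal W$, $\frac12$ on its boundary, and $0$ elsewhere. The cones $A\mathcal WA^t$ with $A\in\mathrm{GL}_2(\mathbb Z)$ are the *chambers*, and their faces are the *walls*. For $\det Y>\frac14$, the form $F$ has one Fourier expansion in each chamber. Let $b(P)$ be the coefficient of $e(-\operatorname{tr}PZ)$ in the chamber $\mathcal W$. There are only finitely many half-integral $P>0$ with $b(P)\ne0$, and these $b(P)$ can be read off from the principal part.

Fix a half-integral $T>0$ and put $\Delta:=4\det T$. We let $c(T)$ be the coefficient of $e(\operatorname{tr}TZ)$ in the chamber containing $T^{-1}$. If $T^{-1}$ lies on a wall, we take the mean over the two adjacent chambers. This is the attractor prescription [8, 10].

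The first ingredient of our formula involves the Kloosterman sums of Kitaoka [16],
$$\mathrm{Kl}(T,P;C):=\sum_g e\left(\operatorname{tr}\left(PC^{-1}D-TAC^{-1}\right)\right),$$
where $g\in\Lambda\backslash G/\Lambda$ has lower left block $C$. With $T_C:=C^{-1}TC^{-t}$, $\Gamma_2(\kappa):=\sqrt\pi\,\Gamma(\kappa)\Gamma(\kappa-\frac12)$, and the matrix Bessel function ${}_0F_1$ of Herz [14], we define
$$\mathcal K(T):=\frac{(-1)^k(2\pi)^{2\kappa}}{12\,\Gamma_2(\kappa)}\sum_{P>0}b(P)(\det P)^{\kappa-\frac32}\sum_{\substack{C\in M_2(\mathbb Z)\\ \det C>0}}\chi(T_C)\frac{\mathrm{Kl}(T,P;C)}{(\det C)^{\kappa}}\,{}_0F_1\left(\kappa;4\pi^2PT_C\right).$$

The second ingredient comes from the *quadratic* poles, which are the $\mathcal H=g\mathcal D$ with $\nu=\nu(g)>0$. Such a pole is given by an equation
$$\det(Z-\xi)=-\frac1{4\nu^2}\tag{1.2}$$
with $\xi$ rational and symmetric. We attach to it the functions
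$$\varrho(Z):=\det\left(\frac{Z-\xi}{i}\right)^{\frac12},\qquad u(Z):=\frac{\operatorname{tr}(T(Z-\xi))}{i\sqrt\Delta\,\varrho(Z)},$$
both with positive real part, and the kernel
$$\mathcal M(Z):=\int_0^1e^{2\pi\sqrt\Delta\,\varrho w}\left(\frac{1+w}{1+u}\right)^{\kappa}\frac{dw}{w-u}.\tag{1.3}$$
Let $G_{\mathcal H}:=\{g:g\mathcal D=\mathcal H,\ \nu(g)>0\}$. This is a coset of $G_0:=\mathrm{SL}_2(\mathbb Z)^2\subset G$. Let $G_\infty\subset G_0$ consist of the pairs of upper triangular matrices. We define
$$\mathcal P_{\mathcal H}(T):=e(-\operatorname{tr}T\xi)\sum_{g\in G_{\mathcal H}/G_\infty}\ \sum_{m,n<0}\operatorname*{Res}_{z=0}\left[\phi_{m,n}(z)\iint_{(\mathbb R+iM)^2}e(m\tau+n\sigma)\frac{\mathcal M(gW)}{j(g,W)^{\kappa}}\,d\tau\,d\sigma\right].$$
In each term, $M$ is any sufficiently large number. As $M\to\infty$, the value $u(gW)$ tends to a point of $i\mathbb R\cup\{\infty\}$, and this point is $0$ exactly if $c_1,c_2\neq0$ and $c_1^tT^{-1}c_2=0$. In that case, (1.3) is understood as the mean of the integrals along the two polygonal paths $0\to\pm i\to1$.

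**Theorem 1.1.** *We have*
$$c(T)=\mathcal K(T)+\sum_{\mathcal H}\mathcal P_{\mathcal H}(T),$$
*where $\mathcal H$ runs through the quadratic poles modulo $\Lambda$. The sum over $\mathcal H$ converges absolutely, as do the series defining $\mathcal K(T)$ and each $\mathcal P_{\mathcal H}(T)$.*

Every term is unchanged under $T\mapsto ATA^t$, $g\mapsto\operatorname{diag}(A^{-t},A)g$ with $A\in\mathrm{SL}_2(\mathbb Z)$. The terms also have the sizes predicted by the saddle point analysis.

**Corollary 1.2.** *Let $T=NT_0$, where $T_0^{-1}$ is not on a wall. For fixed $L\in\mathbb N$ and $\varepsilon>0$, we have, as $N\to\infty$,*
$$c(T)=\sum_{\nu(\mathcal H)\le L}\mathcal P_{\mathcal H}(T)+O\left(e^{\left(\frac1{L+1}+\varepsilon\right)\pi\sqrt\Delta}\right),\qquad \mathcal P_{\mathcal H}(T)\ll_{\mathcal H} e^{\left(\frac1\nu+\varepsilon\right)\pi\sqrt\Delta}.$$
*For $F=1/\Phi_{10}$, $\ell:=2T_{12}$, and $\tau_T:=(\ell+i\sqrt\Delta)/(2T_{22})$, this gives*
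$$c(T)=\frac{(-1)^{\ell+1}e^{\pi\sqrt\Delta}}{(2\operatorname{Im}\tau_T)^{12}\,|\eta(\tau_T)|^{48}}\left(1+O\left(N^{-1}\right)\right).$$

*Remark.* The last display is the known entropy formula of [5, 11]. Theorem 1.1 makes the sum over poles exact for the Fourier coefficients. We do not treat the formal lift of Hilbert modular forms that is also proposed in [19], nor the weights $k=-1$ and $k=0$.

In genus one, the Circle Method amounts to the fact that the horocycles around all cusps add up to zero. In Section 2 we describe the poles and introduce the weights needed for an analogous relation in genus two. In Section 3 we prove this relation for closed forms with finite support. Section 4 removes the support condition, using that the moduli space of genus two curves is affine. In Section 5 we reduce all integrals to the principal part. Theorem 1.1 and Corollary 1.2 are proved in Section 6, and Section 7 spells out the case of $1/\Phi_{10}$.

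## 2. Poles and sawtooth weights

We use the following classical facts [15]. The poles form a locally finite family of pairwise disjoint surfaces. The stabilizer of $\mathcal D$ is generated by $G_0$ and the swap $\tau\leftrightarrow\sigma$. The cusp form $\Phi_{10}=e(\tau+\sigma)(\zeta-2+\zeta^{-1}+\cdots)$ vanishes exactly on the poles. In particular, $F$ is a holomorphic modular form divided by a power of $\Phi_{10}$.

Let $v_1,\dots,v_4\in\mathbb Z^4$ be the columns of $g$. The planes $E_1:=\langle v_1,v_3\rangle$ and $E_2:=\langle v_2,v_4\rangle$ are orthogonal for the symplectic form $\langle\binom ac,\binom{a'}{c'}\rangle=a^tc'-c^ta'$. The cusps of the two factors of $g\mathcal D\cong\mathbb H\times\mathbb H$ correspond to the primitive vectors of $E_1$ and $E_2$, up to sign. Put $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $W^*$ arise from $W$ by $z\mapsto-z$.

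**Lemma 2.1.** *We have $\det(c_2,d_2)=-\nu(g)$.*

1. *If $\nu(g)=0$, then $gG_0$ contains an element with $C=0$. The imaginary parts of the points of $g\mathcal D$ then fill a wall.*
2. *If $\nu=\nu(g)>0$, let $R:=\frac1{2\nu}$ and let $\xi$ be the symmetric part of $\Xi:=(a_1\ b_1)(c_1\ d_1)^{-1}$. Then*
$$(gW-\xi)(CW+D)=RJ(CW^*+D)\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \varrho(gW)^2=R^2\left(1+\frac{4\nu z}{j(g,W)}\right).\tag{2.1}$$

*Proof.* The first claim expresses the symmetry of $CD^t$. If $\nu(g)=0$, then each $E_i$ contains a primitive vector with lower half zero, which gives (1).

If $\nu>0$, then $E_1\otimes\mathbb R=\{\binom{\Xi c}{c}\}$, and its orthogonal complement is $\{\binom{\Xi^tc}{c}\}$. The relation $\langle v_1,v_3\rangle=1$ gives $\Xi=\xi+RJ$. The first identity in (2.1) follows column by column. For the second, take determinants and use $j(g,W^*)=j(g,W)+4\nu z$. ∎

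This proves (1.2), and it shows that $2\nu\xi$ is integral. Since $|\det(X+iY)|\ge\det Y$, we have $\det Y\le R^2\le\frac14$ on every quadratic pole. The claims about Fourier expansions in Section 1 follow.

Write $T=\frac12\sqrt\Delta\,hh^t$ with $h\in\mathrm{SL}_2(\mathbb R)$, and put $x^\pm:=(1,\pm i)h^{-1}x$ for $x\in\mathbb C^2$. For nonzero $v=\binom ac\in\mathbb Z^4$, let $\hat v:=c$ if $c\ne0$, and $\hat v:=Ja$ if $c=0$. Define an angle by $e^{i\vartheta(v)}:=\hat v^+/\hat v^-$. Our weights are built from the sawtooth
$$S(v,v'):=\frac1{2\pi}\operatorname{Arg}e^{i(\vartheta(v')-\vartheta(v))}\in\left(-\tfrac12,\tfrac12\right),$$
where we put $S(v,v'):=0$ if the angles differ by $\pi$. This function is antisymmetric, even in each variable, and $\Lambda$-invariant. We set
$$o(g):=S(v_1,v_1+v_2)+S(v_1+v_2,v_2)+S(v_2,v_1),$$
$$\iota(g):=S(v_1,v_2)-S(v_3,v_2)-S(v_1,v_4)+S(v_3,v_4).$$
These are the winding numbers about $0$ of a triangle and a quadrilateral inscribed in the unit circle. We also put $Y_g:=\operatorname{Im}g(iI)=(CC^t+DD^t)^{-1}$.

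**Lemma 2.2.**

1. *We have $o(g)=\operatorname{sgn}(\det C)\chi(T_C)$ if $\det C\ne0$, $o(g)=0$ if $C$ has rank one, and $o(g)=\det(A)\chi(A^{-1}T^{-1}A^{-t})$ if $C=0$.*
2. *If $\nu(g)=0$, then $\iota(g)=0$.*
3. *If $\iota(g)\neq0$, or if $C\ne0$ and $o(g)\ne0$, then $Y_g\le3\operatorname{tr}(T)\,T^{-1}$.*

*Proof.* The matrix $h^{-1}\hat v\hat v^th^{-t}$ is a positive multiple of $I+\left(\begin{smallmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{smallmatrix}\right)$. Hence $0$ is in the convex hull of some points $e^{i\vartheta(v)}$ exactly if $T$ is in the cone spanned by the $\hat v\hat v^t$.

(1) The first and the last case follow from this observation, because $J^{-1}TJ=\det(T)T^{-1}$. If $C$ has rank one, then $\langle v_1,v_2\rangle=0$ implies that the three vectors $\hat v$ are proportional.

(2) Let $w_i\in E_i$ be primitive with lower half zero. By orthogonality, $\vartheta(v)=\vartheta(w_2)$ for primitive $v\in E_1$ other than $\pm w_1$, and similarly for $E_2$. Thus, for primitive $v\in E_1$ and $v'\in E_2$,
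$$S(v,v')=S(w_2,w_1)\left(1-\mathbf 1_{v=\pm w_1}-\mathbf 1_{v'=\pm w_2}\right).$$
The mixed differences of this function vanish.

(3) A polygon whose vertices lie in an open half circle has winding number zero. So by (1) and (2), we have $T=\sum\lambda_ccc^t$ with $\lambda_c\ge0$, where $c$ runs through $c_1,c_2,d_1,d_2$ or through $c_1,c_2,c_1+c_2$. These are nonzero integral vectors, so $\lambda_c\le\operatorname{tr}T$. Therefore $T\le3\operatorname{tr}(T)Y_g^{-1}$. ∎

Each quadratic pole also provides a system of coordinates.

**Lemma 2.3.** *Let $\mathcal H$ be a quadratic pole. There are holomorphic maps $p,q$ from $\mathbb H_2$ to the unit disc $\mathbb D$ such that*
$$x^t(Z-\xi)x=\frac{i\varrho}{1-pq}(x^--px^+)(x^+-qx^-),\qquad u=\frac{1+pq}{1-pq}.\tag{2.2}$$
*For $g\in G_{\mathcal H}$ and $W\in\mathcal D$, put $x:=c_1\tau+d_1$ and $y:=c_2\sigma+d_2$. Then at $gW$ we have*
$$p=\frac{x^-}{x^+},\qquad q=\frac{y^+}{y^-},\qquad j(g,W)(1+u)=ix^+y^-,\tag{2.3}$$
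$$|x^+|^2(1-|p|^2)=4\nu\operatorname{Im}\tau,\qquad |y^-|^2(1-|q|^2)=4\nu\operatorname{Im}\sigma.\tag{2.4}$$

*Proof.* The binary form $x^t(Z-\xi)x$ has no real zero. For $Z=\xi+i(hh^t)^{-1}$ it equals $ix^+x^-$. By continuity, it always has one zero with $|x^-|<|x^+|$ and one with $|x^+|<|x^-|$. This defines $p$ and $q$, and (2.2) follows by comparing determinants and traces.

By (2.1), the vectors $x$ and $y$ are zeros of the form at $gW$. Moreover, $|x^+|^2-|x^-|^2=4\nu\operatorname{Im}\tau$ and $|y^-|^2-|y^+|^2=4\nu\operatorname{Im}\sigma$. Finally, $j(g,W)=\det(x,y)=(x^-y^+-x^+y^-)/(2i)$. ∎

Thus $(p,q,\varrho)$ are coordinates on $\mathbb H_2$, and $\mathcal H=\{\varrho=R\}\cong\mathbb D^2$. A pair of cusps $r\in E_1$, $s\in E_2$ lies at $p_r=e^{-i\vartheta(r)}$, $q_s=e^{i\vartheta(s)}$.

## 3. A wall-crossing identity

Let $\mathfrak a_0$ be the arc of the unit circle from $e^{2\pi i/3}$ to $e^{\pi i/3}$. Its $\mathrm{SL}_2(\mathbb Z)$-translates are the edges of a tree. The complement of this tree has one component $D_r$ for each cusp $r$. We orient the boundary $\partial_r$ so that $D_r$ lies on its left. Every edge lies in two boundaries, with opposite orientations. So on each pole we have the identity of chains
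$$\sum_{r,s}S(r,s)\,\partial_r\times\partial_s=\sum_{\mathfrak a,\mathfrak b}\iota(\mathfrak a,\mathfrak b)\,\mathfrak a\times\mathfrak b.\tag{3.1}$$
Here each edge is taken with one orientation, and $\iota(\mathfrak a,\mathfrak b):=\iota(g)$ if $\mathfrak a\times\mathfrak b=g(\mathfrak a_0\times\mathfrak a_0)$.

For each pole we fix a holomorphic retraction $\mathrm{pr}:\mathbb H_2\to\mathcal H$. We take $(p,q)$ if $\mathcal H$ is quadratic, and otherwise $(\tau,\sigma)$ in a chart $g$ with $C=0$. The *tube* over a surface $\Sigma\subset\mathcal H$ is
$$\Sigma^\delta:=\{Z:\mathrm{pr}(Z)\in\Sigma,\ \operatorname{dist}(Z,\mathrm{pr}(Z))=\delta\},$$
oriented by $\Sigma$ and the positive circle. Distances and norms always refer to the invariant metric.

By Montel's theorem, the holomorphic retractions $\mathbb H_2\to\mathcal D$ form a compact family, and their fibres are transversal to $\mathcal D$. Hence one small $\delta$ works simultaneously over all $G$-translates of a given compact subset of $\mathcal D$. In particular, the tubes over the cells $g(\mathfrak a_0\times\mathfrak a_0)$ are circle bundles of bounded volume, and they lie in $gK$ for a fixed compact set $K\subset\mathcal U$.

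Let $Q^\pm$ be the cube with imaginary part $\left(\begin{smallmatrix}2&\pm1\\ \pm1&2\end{smallmatrix}\right)$ and real parts in $[-\frac12,\frac12]$, oriented by $(\operatorname{Re}\tau,\operatorname{Re}\sigma,\operatorname{Re}z)$. We say that a smooth $\Lambda$-invariant form on $\mathcal U$ has *finite support* if, for every compact $K\subset\mathcal U$, it vanishes on $gK$ for all but finitely many $g\in\Lambda\backslash G$.

**Proposition 3.1.** *If $\beta$ is a closed $3$-form with finite support, then*
$$\frac1{12}\sum_{g\in\Lambda\backslash G}o(g)\int_{gQ^+}\beta=\sum_{\mathcal H}\sum_{\mathfrak a,\mathfrak b}\iota(\mathfrak a,\mathfrak b)\int_{(\mathfrak a\times\mathfrak b)^\delta}\beta,\tag{3.2}$$
*where $\mathcal H$ runs through the quadratic poles modulo $\Lambda$.*

*Proof.* We add up all translates of the usual wall-crossing relation [8, 22], with the weights $S(g):=S(v_1,v_2)$. All sums below are finite.

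Consider the set where $\operatorname{Im}\tau=\operatorname{Im}\sigma=2$, $|\operatorname{Im}z|\le1$, $|z|\ge\delta$, and all real parts lie in $[-\frac12,\frac12]$. It is contained in $\mathcal U$ by Lemma 2.1. Let $Q^0$ be its face $|z|=\delta$, oriented by $(\operatorname{Re}\tau,\operatorname{Re}\sigma,\arg z)$. We apply Stokes' theorem to its translates. The side faces cancel because $S(g)$ is right $\Lambda$-invariant, and we obtain
$$\sum_gS(g)\left(\int_{gQ^-}\beta-\int_{gQ^+}\beta\right)=\sum_gS(g)\int_{gQ^0}\beta.\tag{3.3}$$

The element $W\mapsto W^*$ of $G$ maps $Q^+$ to $-Q^-$ and does not change $S(g)$. So the left-hand side is $-2\sum_gS(g)\int_{gQ^+}\beta$. The element $W\mapsto AWA^t$ with $A=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ preserves the oriented space $\Lambda Q^+$. It permutes $\pm v_1,\pm v_2,\pm(v_1+v_2)$ cyclically. Averaging over its three powers turns the left-hand side into $\frac23\sum_go(g)\int_{gQ^+}\beta$.

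On the right, the translates of $Q^0$ in $\tau$ and $\sigma$ join to form a cylinder $\mathbb R^2\times S^1$. Each triple $(\mathcal H,r,s)$ gives eight copies of such a cylinder, from the signs in $G_0$ and from the swap. They contribute equally, since the swap reverses both the orientation and the sign of $S$.

The cylinder is homotopic to $(\partial_r\times\partial_s)^\delta$. Indeed, in the chart $g$ we can move the two horizontal lines vertically onto $\partial_\infty$, adjust the radius, and interpolate linearly between the retractions $(\tau,\sigma)$ and $\mathrm{pr}$. This homotopy is proper and stays in $gG_\infty K$ for a fixed compact $K\subset\mathcal U$. Hence it preserves the integral of $\beta$. If $\nu=0$, we carry it out modulo the stabilizer of $\mathcal H$ in $\Lambda$.

By (3.1) and Lemma 2.2(2), the right-hand side of (3.3) is therefore eight times that of (3.2). ∎

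## 4. Bounds and the removal of the cutoff

We want to apply (3.2) to the closed $\Lambda$-invariant form
$$\Omega:=F(Z)\,e(-\operatorname{tr}TZ)\,dZ,\qquad dZ:=dZ_{11}\wedge dZ_{22}\wedge dZ_{12}.$$
Its translates are
$$g^*\Omega=F(W)\,e(-\operatorname{tr}(T\,gW))\,j(g,W)^{-\kappa}\,dW.\tag{4.1}$$
We have no control of the sums in (3.3) for $\Omega$. However, the terms that survive in (3.2) are summable.

**Lemma 4.1.** *For compact $K\subset\mathcal U$, we have $\sum_g\sup_{gK}|\Omega|<\infty$, where $g$ runs through the elements of $\Lambda\backslash G$ with $o(g)\ne0$ or $\iota(g)\ne0$.*

*Proof.* Only finitely many of these $g$ have $C=0$. So $Y_g$ is bounded by Lemma 2.2. For $W\in K$, the positive matrices $\operatorname{Im}gW$ and $Y_g$ are comparable, uniformly in $g$. Thus (4.1) gives $\sup_{gK}|\Omega|\ll(\det Y_g)^{\kappa/2}$.

Small balls of a fixed radius around the points of $G(iI)$ are disjoint, and $iI$ has a finite stabilizer. The invariant measure is $(\det Y)^{-3}dX\,dY$. Hence, for some constant $c$, the sum is
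$$\ll\int_{0<Y\le cI}(\det Y)^{\frac\kappa2-3}\,dY.$$
This is finite since $\kappa\ge5$. ∎

The next lemma allows us to cut off $\Omega$ and keep it closed.

**Lemma 4.2.** *There is a $G$-equivariant linear map $\mathsf H$ from smooth $4$-forms to smooth $3$-forms on $\mathcal U$ with the following properties.*

1. *If $d\alpha=0$, then $d\mathsf H\alpha=\alpha$.*
2. *For every compact $K\subset\mathcal U$ there is a compact set $K'$ with $K\subset K'\subset\mathcal U$ such that $\sup_K|\mathsf H\alpha|\ll_K\sup_{K'}|\alpha|$.*

*Proof.* Let $\Gamma(3)\subset G$ be the principal congruence subgroup, which acts freely. The manifold $\mathcal X:=\Gamma(3)\backslash\mathcal U$ is the locus in the Satake compactification where the cusp form $\Phi_{10}$ does not vanish. This compactification is the Proj of the ring of modular forms [2]. So $\mathcal X$ is a smooth affine threefold.

By the Andreotti–Frankel theorem ([1], [17, §7]), a smooth affine variety of complex dimension $d$ has the homotopy type of a finite complex of real dimension at most $d$. Thus the identity of $\mathcal X$ is homotopic to a composition of maps $f_1:\mathcal X\to\Sigma$ and $f_2:\Sigma\to\mathcal X$, where $\Sigma\subset\mathbb R^n$ is a finite simplicial complex of dimension at most $3$.

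We may take $f_1$ to be smooth as a map to $\mathbb R^n$. For this, replace its barycentric coordinates by a smooth partition of unity subordinate to the preimages of the open stars. We may also take $f_2$ to be smooth on a neighbourhood of $\Sigma$. Then $f_2\circ f_1$ has rank at most $3$ everywhere, so it pulls every $4$-form back to zero.

Choose a smooth homotopy between the identity and $f_2\circ f_1$, and lift it to $\mathcal U$. With the appropriate sign, its de Rham homotopy operator satisfies (1) and (2). It also commutes with $\Gamma(3)$. Averaging its conjugates over $G/\Gamma(3)$ gives $\mathsf H$. ∎

**Proposition 4.3.** *The identity (3.2) holds for $\beta=\Omega$, and both sides converge absolutely.*

*Proof.* Since $\Lambda\backslash\mathbb H_2$ is complete, it carries smooth compactly supported functions $\psi_n$ with $0\le\psi_n\le1$ and $|d\psi_n|\le1$ that are eventually equal to $1$ on each compact set. Put
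$$\beta_n:=\psi_n\Omega-\mathsf H(d\psi_n\wedge\Omega).$$
By Lemma 4.2, the form $\beta_n$ is closed and has finite support. On each set $gK$ it equals $\Omega$ for large $n$. Moreover, $\sup_{gK}|\beta_n|\ll_K\sup_{gK'}|\Omega|$, uniformly in $g$ and $n$. We apply Proposition 3.1 to $\beta_n$ and let $n\to\infty$. Lemma 4.1 provides dominated convergence on both sides. ∎

## 5. Reduction to the principal part

### 5.1. The cusps

**Lemma 5.1.** *For $\beta=\Omega$, the left-hand side of (3.2) equals $c(T)-\mathcal K(T)$.*

*Proof.* If $C=0$, then $\det(A)\int_{gQ^+}\Omega$ is the $T$-th Fourier coefficient in the chamber $A\mathcal WA^t$. The stabilizer of $\mathcal W$ in $\mathrm{GL}_2(\mathbb Z)$ has order $12$. By Lemma 2.2(1), these terms contribute $c(T)$.

The swap shows that $\det C>0$ and $\det C<0$ contribute equally. For $\det C>0$, the cubes belonging to a double coset $\Lambda g\Lambda$ fill the space $\operatorname{Im}W=V$, where $V:=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. We have
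$$gW=AC^{-1}-C^{-t}(W+C^{-1}D)^{-1}C^{-1}.$$
After a shift of $W$, the integral of (4.1) over this space becomes
$$\frac{(-1)^\kappa}{(\det C)^\kappa}\sum_Pb(P)\,e\left(\operatorname{tr}(PC^{-1}D-TAC^{-1})\right)\int_{\operatorname{Im}W=V}\frac{e\left(\operatorname{tr}(T_CW^{-1}-PW)\right)}{\det(W/i)^{\kappa}}\,dW.$$
Termwise integration is allowed because $\int|\det W|^{-\kappa}|dW|\ll(\det V)^{3/2-\kappa}$ for $\kappa>2$.

Suppose that $x^tPx\le0$ for some real $x\neq0$. Then we replace $V$ by $V+\lambda xx^t$ and let $\lambda\to\infty$. The exponential stays bounded, so the integral vanishes.

For $P>0$, we use the Laplace transform ([14], [18, Theorem 7.3.4])
$$\int_{P>0}e^{-\operatorname{tr}PZ}(\det P)^{\kappa-\frac32}\,{}_0F_1(\kappa;PX)\,dP=\Gamma_2(\kappa)(\det Z)^{-\kappa}e^{\operatorname{tr}XZ^{-1}}\qquad(\operatorname{Re}Z>0).$$
Take $Z=2\pi W/i$ and $X=4\pi^2T_C$. By Fourier inversion, our integral equals
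$$\frac{(2\pi)^{2\kappa}}{2\,\Gamma_2(\kappa)}(\det P)^{\kappa-\frac32}\,{}_0F_1(\kappa;4\pi^2PT_C).$$
The factor $\frac12$ comes from the term $2P_{12}z$ in $\operatorname{tr}PW$. Multiplying by $\frac16\chi(T_C)$ and summing gives $-\mathcal K(T)$. The estimate in Lemma 4.1 applies to each of the finitely many $P$ separately, so $\mathcal K(T)$ converges absolutely. ∎

### 5.2. The poles

We now fix a quadratic pole $\mathcal H$, on which implied constants may depend. By the Schwarz–Pick lemma, $p$, $q$, $u$, and $\varrho$ move by a bounded hyperbolic distance when $Z$ moves by a bounded distance. In particular, we may assume that $|\varrho|\le1$ on all tubes. Using (2.3) and (2.4) at $W=iI$, we also get, for compact $K\subset\mathcal U$,
$$|F\,dZ|\ll_K|1+u|^\kappa(1-|p|)^{\frac\kappa2}(1-|q|)^{\frac\kappa2}\qquad\text{on }G_{\mathcal H}K.\tag{5.1}$$

The idea is to replace the constant $2\pi iS(r,s)$ in (3.1) by a branch of $\log(pq)$. If $p=0$ lies inside some $D_r$, we push one edge of $\partial_r$ into $D_r$, keeping its endpoints, until it passes through $0$. We do the same for $q$. By Cauchy's theorem, this does not change the integral of $\Omega$ over any $(\mathfrak a\times\mathfrak b)^\delta$.

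On each $D_r$ there is now a branch of $\log(p/p_r)$ that tends to $0$ at $p_r$. Only finitely many $D_r$ have Euclidean diameter above a given bound, and each touches the unit circle only at $p_r$. Hence these branches have uniformly bounded imaginary parts, and
$$\log(p/p_r)\to0\quad\text{as }|p|\to1\text{ in }D_r,\text{ uniformly in }r.\tag{5.2}$$
We put
$$\lambda_{r,s}:=\log(p/p_r)+\log(q/q_s)+2\pi iS(r,s).$$

Let $\mathcal E(w):=e^{2\pi\sqrt\Delta\varrho w}\left(\frac{1+w}{1+u}\right)^\kappa$, so that $e(-\operatorname{tr}TZ)=e(-\operatorname{tr}T\xi)\mathcal E(u)$. Since $pq=\frac{u-1}{u+1}$, we have, for $u\notin(0,1]$,
$$\mathcal M=\mathcal E(u)\operatorname{Log}(pq)+\mathcal M_0,\qquad \mathcal M_0:=\mathcal E(u)\operatorname{Log}\frac{u+1}{u}+\int_0^1\frac{\mathcal E(w)-\mathcal E(u)}{w-u}\,dw.\tag{5.3}$$
The function $\mathcal M_0$ is holomorphic on all of $\mathbb H_2$. Over $D_r\times D_s$ we define
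$$\mathcal M_{r,s}:=\mathcal E(u)\lambda_{r,s}+\mathcal M_0.$$
Near $(p_r,q_s)$, this equals $\mathcal M$ if $p_rq_s\ne-1$. If $p_rq_s=-1$, then $\lambda_{r,s}$ is the mean of the two branches $\operatorname{Log}(-pq)\pm\pi i$. So in both cases $\mathcal M_{r,s}$ is the kernel used in the definition of $\mathcal P_{\mathcal H}(T)$.

**Lemma 5.2.** *For bounded $\varrho$, we have, uniformly in $r$ and $s$,*
$$\mathcal M_{r,s}\ll|1+u|^{-\kappa}\Big(1+\big|\log|pq|\big|+\big|\log(1-|p|)\big|\Big).$$

*Proof.* If $|u|$ is large, then $pq$ is close to $1$. By (5.2), so is $p_rq_s$, and $\lambda_{r,s}=\operatorname{Log}(pq)$. The bound then follows from (1.3). If $u$ is bounded, it follows from (5.3) and $|u|\ge\frac12(1-|p|)$. ∎

**Proposition 5.3.** *We have*
$$\sum_{\mathfrak a,\mathfrak b}\iota(\mathfrak a,\mathfrak b)\int_{(\mathfrak a\times\mathfrak b)^\delta}\Omega=\frac{e(-\operatorname{tr}T\xi)}{2\pi i}\sum_{r,s}\int_{(\partial_r\times\partial_s)^\delta}\mathcal M_{r,s}F\,dZ=\mathcal P_{\mathcal H}(T).\tag{5.4}$$

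*Proof.* The sum of $(1-|p|)^c$ over an $\mathrm{SL}_2(\mathbb Z)$-orbit converges for $c>1$. So by (5.1) and Lemma 5.2, the middle expression converges absolutely, even after it is split into cells. The logarithmic singularities at $p=0$ and $q=0$ are integrable.

We regroup by cells. Each cell $\mathfrak a\times\mathfrak b$ occurs four times, with alternating signs. The terms $\mathcal M_0$, $\log(p/p_r)$, and $\log(q/q_s)$ cancel, since none of them depends on both $r$ and $s$. What remains is $2\pi i\,\iota(\mathfrak a,\mathfrak b)\mathcal E(u)$. This proves the first equality.

Next let $g\in G_{\mathcal H}/G_\infty$ correspond to $(r,s)$. By Cauchy's theorem, we may move $\partial_r$ and $\partial_s$ to horocycles of large height $M$ inside $D_r$ and $D_s$. As in Proposition 3.1, we then deform the tube to the cylinder $\operatorname{Im}\tau=\operatorname{Im}\sigma=M$, $|z|=\delta$ in the chart $g$. By (5.1) and Lemma 5.2, there is no contribution from infinity. The integral becomes
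$$\oint_{|z|=\delta}\iint_{(\mathbb R+iM)^2}F(W)\frac{\mathcal M_{r,s}(gW)}{j(g,W)^\kappa}\,d\tau\,d\sigma\,dz.$$

For $\operatorname{Im}\tau,\operatorname{Im}\sigma\ge M$ and $|z|\le\delta$, the point $W$ has bounded distance from $\operatorname{diag}(\tau,\sigma)$. So by (2.3), (2.4), and Lemma 5.2, the quotient in the integrand is holomorphic there and is $\ll_g|\tau\sigma|^{-\kappa}\log|\tau|$.

We now insert (1.1). A term with $m\ge0$ vanishes, as we see by letting $\operatorname{Im}\tau\to\infty$. The same holds for $n\ge0$. The remaining terms give $2\pi i$ times the residues in the definition of $\mathcal P_{\mathcal H}(T)$. ∎

## 6. Proofs of Theorem 1.1 and Corollary 1.2

### 6.1. Proof of Theorem 1.1

By Proposition 4.3, the identity (3.2) holds for $\Omega$, with absolute convergence. Its left-hand side is $c(T)-\mathcal K(T)$ by Lemma 5.1. Its right-hand side is $\sum_{\mathcal H}\mathcal P_{\mathcal H}(T)$ by Proposition 5.3. The inner series were shown to converge absolutely in the proofs of these two results. ∎

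### 6.2. Proof of Corollary 1.2

The functions $p$, $q$, $u$, and $S$ do not depend on $N$. For a quadratic pole, write $\Omega=\tilde f\,dp\wedge dq\wedge d\varrho$ and $f:=\operatorname{Res}_{\varrho=R}\tilde f$. Then $f$ is $e(-\operatorname{tr}T\xi)e^{\pi\sqrt\Delta u/\nu}$ times a polynomial in $\sqrt\Delta$ whose coefficients are holomorphic on $\mathbb D^2$. For $0<w_0<1$ and $t_0:=\frac{1-w_0}{1+w_0}$, define
$$\mathcal C_{\mathcal H}(w_0):=4\pi\int_{|p|^2\le t_0}f(p,-\bar p)\,dA(p),\tag{6.1}$$
where $dA$ is Euclidean area. On this disc, $u$ is real and runs through $[w_0,1]$. We compare both $\mathcal P_{\mathcal H}(T)$ and $c(T)$ with these integrals.

We first claim that, for fixed $w_0$,
$$\mathcal P_{\mathcal H}(T)=\mathcal C_{\mathcal H}(w_0)+O\left(e^{13w_0\sqrt\Delta}\right).\tag{6.2}$$
Choose $\rho<1$ with $\rho^2>t_0$. In (5.4), move all $\partial_r$ and $\partial_s$ to horocycles of a common height $M$. We take $M$ so large that all horodiscs lie in $\rho<|p|,|q|<1$. By (5.2), we may also assume that $\lambda_{r,s}=\operatorname{Log}(pq)$ on them unless $|u|<w_0$. Now split the integral (1.3) at $w_0$.

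The part $w\le w_0$ satisfies Lemma 5.2 with an additional factor $\sqrt\Delta\,e^{4\pi w_0\sqrt\Delta}$, uniformly in $N$. For $|u|\ge2w_0$ this is immediate. Otherwise we subtract $\mathcal E(u)$ as in (5.3). By (5.1), this part is absorbed in the error term of (6.2).

The part $w\ge w_0$ is single-valued and holomorphic for $|pq|>t_0$. We take the residue in $\varrho$ and apply Cauchy's theorem in each variable to the annulus with the horodiscs removed. By (5.1), the unit circle does not contribute. So the sum over $(r,s)$ becomes an integral over $|p|=|q|=\rho$.

Use $p$ and $t:=pq$ as variables. Integration over $p$ replaces a power series $f=\sum f_{mn}p^mq^n$ by $2\pi i\langle f\rangle(t)$, where $\langle f\rangle(t):=\sum f_{mm}t^m$. The integral over $t$ then picks up the simple pole at $u=w$. Integrating over $w$, we obtain
$$4\pi^2\int_{-t_0}^0\langle f\rangle(t)\,dt=\mathcal C_{\mathcal H}(w_0).$$
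This proves (6.2). Taking $w_0$ small gives the stated bound for $\mathcal P_{\mathcal H}(T)$.

Next write $h^tZh=\mu I+\left(\begin{smallmatrix}x_1&x_2\\x_2&-x_1\end{smallmatrix}\right)$. Then $c(T)$ is the integral of $\Omega$ over the torus where $x_1,x_2$ are real and $\operatorname{Im}\mu$ is large. The lines in the $\mu$-direction are closed in this torus because $T^{-1}$ is rational. Since $T^{-1}$ is not on a wall, they meet only quadratic poles when we lower $\operatorname{Im}\mu$. By (2.2), they meet $\mathcal H$ exactly along $q=-\bar p$, at the height $\operatorname{Im}\mu=Ru$.

Put $y_0:=\frac1{2(L+1)}$, and let $\varepsilon$ be small. We lower each line to a height in $(y_0,y_0+\frac\varepsilon4)$ at which it misses the poles. By compactness, we can do this so that $F$ is bounded on the lowered lines. These lines therefore contribute $O(e^{2\pi\sqrt\Delta(y_0+\varepsilon/4)})$.

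Only the finitely many poles with $\nu\le L$ are crossed. Up to an admissible error, each contributes the integral of $\Omega$ over a thin tube around the disc in (6.1), with $w_0=2\nu(y_0+\frac\varepsilon4)$. Replacing this tube by the one defined by $\mathrm{pr}$ changes the integral only by a term near the boundary of the disc, which is again admissible.

To fix the orientation, note that the residue theorem contributes $-4\pi i\int\operatorname{Res}_\mu\left(F(Z)e(-\operatorname{tr}TZ)\right)dx_1dx_2$. At $p=q=0$ we have $d\mu=i\,d\varrho$, $dx_1dx_2=4R^2dA$, and $dZ=4R^2dp\wedge dq\wedge d\varrho$. So the contribution is $+\mathcal C_{\mathcal H}(w_0)$. Decreasing $w_0$ changes this by an admissible error. Now (6.2) gives the first claim of the corollary.

Finally, let $F=1/\Phi_{10}$. Modulo $\Lambda$ there is one pole with $\nu=1$, since $\Xi$ is then integral with $\Xi-\Xi^t=J$. We may take
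$$A=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad B=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad C=\begin{pmatrix}1&-1\\0&0\end{pmatrix},\quad D=\begin{pmatrix}0&0\\1&1\end{pmatrix}.$$
Then $e(-\operatorname{tr}T\xi)=(-1)^\ell$ and $j=\tau+\sigma-2z$. By (2.1), we have $\varrho=\frac12+z/j+O(z^2)$. The point $p=q=0$ is $\tau=-\bar\sigma=\tau_T$. From
$$\frac1{\Phi_{10}(W)}=-\frac{1}{4\pi^2z^2\eta(\tau)^{24}\eta(\sigma)^{24}}+O(1)$$
we obtain
$$f(0,0)=\frac{(-1)^{\ell+1}\sqrt\Delta\,e^{\pi\sqrt\Delta}}{2\pi(2\operatorname{Im}\tau_T)^{12}|\eta(\tau_T)|^{48}}\left(1+O\left(N^{-1}\right)\right).$$
Since $u=1-2|p|^2+O(|p|^4)$ in (6.1), Laplace's method multiplies this by $2\pi/\sqrt\Delta$. This gives the last claim. ∎

## 7. The example of the Igusa cusp form

For $F=1/\Phi_{10}$ we have $\kappa=13$. The series $\mathcal K(T)$ contains only $P=\left(\begin{smallmatrix}1&-1/2\\-1/2&1\end{smallmatrix}\right)$, with $b(P)=1$.

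By (2.1), the traceless matrices $(RJ)^{-1}(gW-\xi)$ and $(RJ)^{-1}(gW^*-\xi)$ are inverse to each other, and hence proportional. So $u(gW)$ is even in $z$. Since $\phi_{-1,-1}=-1/(4\pi^2z^2)+O(1)$, taking the residue gives
$$\begin{aligned}\mathcal P_{\mathcal H}(T)=-\frac{\nu\,e(-\operatorname{tr}T\xi)}{2\pi^2}&\sum_{g\in G_{\mathcal H}/G_\infty}\iint_{(\mathbb R+iM)^2}\frac{e(-\tau-\sigma)}{\det(x,y)^{14}}\\ &\times\int_0^1\left(13+\frac{\pi\sqrt\Delta\,w}{\nu}\right)e^{\pi\sqrt\Delta\,w/\nu}\left(\frac{1+w}{1+u}\right)^{13}\frac{dw}{w-u}\,d\tau\,d\sigma.\end{aligned}$$
Here $x=c_1\tau+d_1$, $y=c_2\sigma+d_2$, and $u=i\sqrt\Delta\,x^tT^{-1}y/(2\det(x,y))$. The convention for the path of $w$ is as in Section 1. Thus the dyon degeneracies are determined by the leading term of $\Phi_{10}$ alone.

We close with a numerical illustration, which is not used above and for which we claim no error bound. For $T=\left(\begin{smallmatrix}1&1/2\\1/2&1\end{smallmatrix}\right)$, one has $c(T)=25353$ [23]. The six terms with $\det C=1$ contribute
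$$\frac{(2\pi)^{26}}{2\,\Gamma_2(13)}\left(\frac34\right)^{\frac{23}2}{}_0F_1\left(13;3\pi^2I\right)\approx6.27\cdot10^3$$
to $\mathcal K(T)$. A rough evaluation of (6.1) for the pole $\nu=1$, with $t_0=0.3$, gives $1.91\cdot10^4$. The sum is about $2.54\cdot10^4$. In this case the Kloosterman series, which the saddle point analysis does not see, supplies about a quarter of the degeneracy.
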